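\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Us}{U_{\mathrm{s}}}
\newcommand{\xmax}{x_{\max}}
\newcommand{\ymax}{y_{\max}}
\newcommand{\xhi}{\overline{x}^{*}}
\newcommand{\xlo}{\underline{x}^{*}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Riemann-Sum Proof of Maxwell Saturation\\ for Coupled Scalar Recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial coupling drives the fixed point of a monotone scalar recursion down to the minimizer of a potential function attached to the uncoupled recursion. This fact, known as Maxwell saturation, was established by Yedla, Jian, Nguyen, and Pfister. It contains threshold saturation for coupled codes on the erasure channel as a special case.

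This paper gives a shorter proof. We multiply the fixed-point equation by the increments of a running maximum and sum over the positions. This compares Riemann sums for the two areas whose difference is the potential, and the upper bound follows. No coupled potential, auxiliary recursion, Taylor expansion, or continuum limit is needed, and the required coupling width is never larger than the original one. The same calculation, summed over the iterations, gives the lower bound.
\end{abstract}

\begin{IEEEkeywords}
Maxwell saturation, potential functions, running maximum, spatial coupling, threshold saturation
\end{IEEEkeywords}

\section{Introduction}

Spatially-coupled low-density parity-check (LDPC) codes originate in the convolutional construction of Felstr\"om and Zigangirov~\cite{FZ}. When the chain is terminated, iterative decoding tolerates more noise than it does for the underlying block codes~\cite{LSCZ}. Kudekar, Richardson, and Urbanke explained the gain for regular codes on the erasure channel: coupling raises the iterative threshold to the optimal-decoding threshold of the uncoupled ensemble~\cite{KRU11}. They called this \emph{threshold saturation}.

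Yedla, Jian, Nguyen, and Pfister~\cite{YJNP} showed that the effect belongs to scalar recursions in general. For a wide window and a long chain, the largest entry of the coupled fixed point lies, up to a small error, between the smallest and largest minimizers of a function of one variable. This is \emph{Maxwell saturation}. The upper bound is the half that yields decoding guarantees, and it is also the harder half. Its proof in~\cite{YJNP} rests on nine lemmas.

Here we derive the upper bound from one inequality. If $b$ is the largest entry of any coupled fixed point, $w$ is the coupling width, and $\Us$ is the uncoupled potential, then
\[
\Us(b)\leq\Us(a)+\frac{\xmax\ymax}{w}\qquad\text{for all }a\in[0,b].
\]
The inequality is proved on the given chain by exchanging the order of a double sum. We also prove the lower bound, so both main theorems of~\cite{YJNP} are recovered in full using only elementary calculus.

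\subsection{Notation}

We keep the symbols of~\cite{YJNP}. Thus $\mathcal{X}=[0,\xmax]$ and $\mathcal{Y}=[0,\ymax]$ are bounded intervals of positive length, $[m:n]$ is the set of integers from $m$ to $n$, and a vector $\bm{x}$ has entries $x_i$. The infimum of the empty set is $\infty$.

\subsection{Outline}

Section~\ref{sec:sat} states the two theorems, reviews earlier proofs, and writes the potential as an area. The upper bound is proved in Section~\ref{sec:ub} and the lower bound in Section~\ref{sec:lb}.

\section{Maxwell Saturation}
\label{sec:sat}

\subsection{Problem Statement and Main Results}

Throughout, $f\colon\mathcal{Y}\to\mathcal{X}$ is continuous and non-decreasing, and $g\colon\mathcal{X}\to\mathcal{Y}$ is continuous and strictly increasing with $g(\xmax)=\ymax$. The further assumptions of~\cite{YJNP}, that $f$ is $C^1$ and $g$ is $C^2$, are not needed. The uncoupled recursion $x^{(\ell+1)}=f(g(x^{(\ell)}))$ has the fixed-point set $\mathcal{F}\triangleq\{x\in\mathcal{X}\mid x=f(g(x))\}$ and the \emph{potential function}
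\[
\Us(x)\triangleq xg(x)-G(x)-F(g(x)),
\]
where $F(y)=\int_0^y f(z)\dd z$ and $G(x)=\int_0^x g(z)\dd z$. Being continuous, $\Us$ has a smallest minimizer $\xlo$ and a largest minimizer $\xhi$ on $\mathcal{X}$.

For a length $N\geq1$ and a width $w\geq1$, put $M\triangleq N+w-1$. For $j\in[1:N]$ and $k\in[1:M]$, let $A_{j,k}=1/w$ if $j\leq k\leq j+w-1$ and $A_{j,k}=0$ otherwise. The rows of this matrix sum to $1$ and its columns sum to at most $1$. The \emph{coupled recursion} is
\begin{equation}
x_i^{(\ell+1)}=\sum_{j=1}^{N}A_{j,i}\,f\left(\sum_{k=1}^{M}A_{j,k}\,g\big(x_k^{(\ell)}\big)\right),\qquad x_i^{(0)}=\xmax,\qquad i\in[1:M].
\label{eq:coupled}
\end{equation}
The update is a continuous order-preserving map of $\mathcal{X}^M$ into itself, and it starts at the top of $\mathcal{X}^M$. Hence the iterates decrease entrywise to a fixed point $\bm{x}^{(\infty)}$. In the upper bound we also allow the half-infinite chain $N=M=\infty$, for which maxima over all positions are read as suprema.

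The first theorem is \cite[Thm.~1]{YJNP}.

\begin{thm}
\label{thm:ub}
Suppose that $\delta>0$, or that $\delta=0$ and $\xhi$ is not a limit point of $\mathcal{F}\cap[\xhi,\xmax]$. Then there is a $w_0<\infty$ such that
\[
\max_{i\in[1:M]}x_i^{(\infty)}\leq\xhi+\delta
\]
whenever $w>w_0$ and $1\leq N\leq\infty$.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:ub}, which shows that one may take
\begin{equation}
w_0=\frac{\xmax\,(\ymax-g(0))}{\Delta},\qquad
\Delta\triangleq\inf\left\{\Us(x)-\Us(\xhi)\mid x\in\mathcal{F},\ x>\xhi+\delta\right\}.
\label{eq:w0}
\end{equation}
\end{IEEEproof}

The second theorem is the matching lower bound \cite[Thm.~2]{YJNP}.

\begin{thm}
\label{thm:lb}
Given $w\geq1$ and $\eta>0$, there is an $N_0<\infty$ such that
\[
\max_{i\in[1:M]}x_i^{(\infty)}\geq\xlo-\eta
\]
for every integer $N>N_0$.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:lb}.
\end{IEEEproof}

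\begin{example}
The $(3,3)$-regular LDPC example of~\cite{YJNP} has $\xmax=\ymax=1$, $f(y)=0.97y^2$, and $g(x)=1-(1-x)^2$. As computed there, $\xhi=0$, and $\Delta\approx0.01$ for $\delta=0$. Formula~\eqref{eq:w0} gives $w_0\approx100$, whereas the formula of~\cite{YJNP} gives nearly $600$.
\end{example}

\subsection{History and Motivation}

Potential functions were used to study coupling by Takeuchi, Tanaka, and Kawabata~\cite{TTK} and, in a continuum analysis of compressed sensing, by Donoho, Javanmard, and Montanari~\cite{DJM}. Two general methods followed.

The first is the shift method of Yedla et al.~\cite{YJNP12,YJNP}. A change of variables moves the minimizer of $\Us$ to the origin. The iterates are shown to be symmetric and unimodal, and they are dominated, as in~\cite{KRU11}, by a one-sided recursion with a monotone fixed point. A potential is then built for the coupled system, and its change under a shift of that fixed point is estimated twice: by telescoping, and by Taylor's theorem with a Hessian bound. The method has been carried over to general channels~\cite{KYMP} and to superposition codes~\cite{BDM}, and it remains in current use~\cite{KasaiMN}.

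The second is the spatial-integration method of Kudekar, Richardson, and Urbanke~\cite{KRU15}. They read the potential as a signed area between two curves and relate it to monotone fixed points on the real line. They then construct traveling waves and compare the discrete chain with the continuum. Their theory already dispenses with smoothness of $f$ and $g$, so we claim no novelty for that feature. Related work uses increasing rearrangements to pass to monotone profiles~\cite{EMRU}.

The calculation closest to ours is Kasai's recent endpoint identity \cite[Lem.~3.1]{Kasai}. For a monotone profile on the real line, it expresses the potential difference between the two ends as the integral of the update residual against a derivative. Its short proof moves the averaging operator from one factor to the other, and step~(b) in Lemma~\ref{lem:ub} below is the discrete form of that move. In~\cite{Kasai}, which treats vector messages in several spatial dimensions, the identity reaches the discrete recursion by way of a capped auxiliary iteration, removal of the cap, and a grid approximation, under a contraction assumption at the origin.

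Thus the area form of the potential, and the idea of pairing the equation with spatial increments, come from earlier work. Flattening a profile beyond its peak is also known: for a unimodal vector, our running maximum is essentially the saturated profile that Barbier, Dia, and Macris insert into the shift method~\cite{BDM}. Our contribution is the observation that the increments of the running maximum can be paired directly with the \emph{original} discrete equation. They vanish except where the fixed point sets a new record, so its shape is irrelevant. The maximum can be started at any level, so no change of variables is needed. Finally, discreteness costs only the error of one Riemann sum of a monotone function, which replaces both the Hessian bound and the passage to the continuum.

\subsection{The Potential as an Area}

The integral of an inverse function is $\int_{g(a)}^{g(b)}g^{-1}(y)\dd y=bg(b)-ag(a)-\int_a^b g(x)\dd x$. Therefore, for all $a,b\in\mathcal{X}$,
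\begin{equation}
\Us(b)-\Us(a)=\int_{g(a)}^{g(b)}g^{-1}(y)\dd y-\int_{g(a)}^{g(b)}f(y)\dd y.
\label{eq:area}
\end{equation}
Both integrands are non-negative and non-decreasing. In particular, $\Us$ is non-increasing on any interval where $x\leq f(g(x))$.

\section{Proof of Theorem~\ref{thm:ub}}
\label{sec:ub}

We begin with the inequality announced in the introduction.

\begin{lem}
\label{lem:ub}
Let $\bm{x}\in\mathcal{X}^M$ be any fixed point of the update in~\eqref{eq:coupled}, and let $b=\max_i x_i$. Then, for every $a\in[0,b]$,
\[
\Us(b)-\Us(a)\leq\frac{\xmax\,(g(b)-g(a))}{w}.
\]
\end{lem}
\begin{IEEEproof}
Put $\mu=(g(b)-g(a))/w$. For $i\in[0:M]$ and $j\in[0:N]$, define a running maximum and its window average by
\[
r_i\triangleq\max\{g(a),g(x_1),\ldots,g(x_i)\},\qquad
v_j\triangleq\frac{1}{w}\sum_{k=j}^{j+w-1}r_k.
\]
The sequence $r_i$ rises from $r_0=g(a)$ to $g(b)$. Hence each $v_j$ lies in $[g(a),g(b)]$ and, for $j\geq1$,
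\begin{equation}
\sum_{i=1}^{M}A_{j,i}(r_i-r_{i-1})=\frac{r_{j+w-1}-r_{j-1}}{w}=v_j-v_{j-1}\in[0,\mu].
\label{eq:mesh}
\end{equation}
Since $g(x_k)\leq r_k$, the fixed-point equation gives
\begin{equation}
x_i\leq\sum_{j=1}^{N}A_{j,i}\,f(v_j).
\label{eq:sub}
\end{equation}
By~\eqref{eq:area}, the lemma follows from the chain
\[
\int_{g(a)}^{g(b)}g^{-1}(y)\dd y
\;\overset{(a)}{\leq}\;\sum_{i=1}^{M}x_i\,(r_i-r_{i-1})
\;\overset{(b)}{\leq}\;\sum_{j=1}^{N}f(v_j)(v_j-v_{j-1})
\;\overset{(c)}{\leq}\;\int_{g(a)}^{g(b)}f(y)\dd y+\mu\,\xmax.
\]
For (a), note that $r_i>r_{i-1}$ forces $x_i=g^{-1}(r_i)$, so the first sum is an upper Riemann sum for $g^{-1}$. For (b), multiply~\eqref{eq:sub} by $r_i-r_{i-1}\geq0$, sum over $i$, and apply~\eqref{eq:mesh}. For (c), monotonicity of $f$ and~\eqref{eq:mesh} give
\[
f(v_j)(v_j-v_{j-1})\leq\int_{v_{j-1}}^{v_j}f(y)\dd y+\mu\big(f(v_j)-f(v_{j-1})\big);
\]
now sum over $j$ and use $0\leq f\leq\xmax$. Every sum has non-negative terms, so these steps are also valid for $N=\infty$.
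\end{IEEEproof}

It remains to apply the lemma with $a=\xhi$. As in~\cite{YJNP}, we compare the largest entry with the first uncoupled fixed point at or above it.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ub}]
Define $\Delta$ and $w_0$ by~\eqref{eq:w0}. Under either hypothesis on $\delta$, the points of $\mathcal{F}$ above $\xhi+\delta$ lie in a compact subset of $(\xhi,\xmax]$. There the continuous function $\Us-\Us(\xhi)$ is positive, because $\xhi$ is the largest minimizer. Hence $\Delta>0$ and $w_0<\infty$.

Suppose that $b=\max_i x_i^{(\infty)}$ exceeds $\xhi+\delta$. The fixed-point equation gives $b\leq f(g(b))$, while $\xmax\geq f(g(\xmax))$. By continuity, $\mathcal{F}\cap[b,\xmax]$ has a least element $c$, and $x\leq f(g(x))$ on $[b,c]$. So $\Us(c)\leq\Us(b)$ by~\eqref{eq:area}, and Lemma~\ref{lem:ub} yields
\[
\Delta\leq\Us(c)-\Us(\xhi)\leq\Us(b)-\Us(\xhi)\leq\frac{\xmax\,(\ymax-g(0))}{w}.
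\]
This is impossible when $w>w_0$.
\end{IEEEproof}

\begin{rem}
Nothing is lost in the constant. For $f\in C^1$ and $g\in C^2$, the width obtained in~\cite{YJNP} is $K_{f,g}\xmax^2/(2\Delta)$, with the same $\Delta$ and
\[
K_{f,g}=\|g''\|_\infty\xmax+\|g'\|_\infty+\|f'\|_\infty\|g'\|_\infty^2.
\]
If $\Delta=\infty$, both widths are $0$. Otherwise $\mathcal{F}$ contains a point above $\xhi$. It also contains $\xhi$, since otherwise a small step from $\xhi$ toward $f(g(\xhi))$ would lower $\Us$, by~\eqref{eq:area}. The mean value theorem between these two fixed points gives $\|f'\|_\infty\|g'\|_\infty\geq1$. Therefore
\[
\tfrac{1}{2}K_{f,g}\xmax^2\geq\|g'\|_\infty\xmax^2\geq\xmax\,(\ymax-g(0)),
\]
and the width~\eqref{eq:w0} is at most the original one.
\end{rem}

\section{Proof of Theorem~\ref{thm:lb}}
\label{sec:lb}

For the lower bound, a running minimum in time takes the place of the running maximum in space. The proof in~\cite{YJNP} is already short; it combines descent of the coupled potential with Jensen's inequality. The next lemma recasts those two steps in the form used above and gives the same constant.

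\begin{lem}
\label{lem:lb}
Let $N<\infty$ and $\bm{x}=\bm{x}^{(\infty)}$. Then, for every $a\in[\max_i x_i,\xmax]$,
\[
\sum_{i=1}^{M}\big(\Us(x_i)-\Us(a)\big)\leq(w-1)F(g(a)).
\]
\end{lem}
\begin{IEEEproof}
Define
\[
r_i^{(\ell)}\triangleq\min\big\{g(a),g\big(x_i^{(\ell)}\big)\big\},\qquad
v_j^{(\ell)}\triangleq\sum_{k=1}^{M}A_{j,k}\,r_k^{(\ell)}.
\]
Both equal $g(a)$ at $\ell=0$. As $\ell\to\infty$, they decrease to $g(x_i)$ and to $u_j\triangleq\sum_k A_{j,k}\,g(x_k)$, respectively. We have
\begin{align*}
\sum_{i=1}^{M}\int_{g(x_i)}^{g(a)}g^{-1}(y)\dd y
&\overset{(a)}{\geq}\sum_{\ell\geq0}\sum_{i=1}^{M}x_i^{(\ell+1)}\big(r_i^{(\ell)}-r_i^{(\ell+1)}\big)
\overset{(b)}{\geq}\sum_{\ell\geq0}\sum_{j=1}^{N}f\big(v_j^{(\ell)}\big)\big(v_j^{(\ell)}-v_j^{(\ell+1)}\big)\\
&\overset{(c)}{\geq}\sum_{j=1}^{N}\big(F(g(a))-F(u_j)\big)
\overset{(d)}{\geq}NF(g(a))-\sum_{i=1}^{M}F(g(x_i)).
\end{align*}
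For (a), note that $r_i^{(\ell+1)}<r_i^{(\ell)}$ forces $x_i^{(\ell+1)}=g^{-1}\big(r_i^{(\ell+1)}\big)$, so for each $i$ the sum over $\ell$ is a lower Riemann sum for $g^{-1}$. For (b), insert the bound $x_i^{(\ell+1)}\geq\sum_j A_{j,i}f\big(v_j^{(\ell)}\big)$, which follows from~\eqref{eq:coupled}, and sum over $i$. For (c), observe that for each $j$ the sum over $\ell$ is an upper Riemann sum for $f$ on $[u_j,g(a)]$. For (d), convexity of $F$ gives $F(u_j)\leq\sum_i A_{j,i}F(g(x_i))$; then use $F\geq0$ and $\sum_j A_{j,i}\leq1$.

Subtract $\sum_{i=1}^{M}\big(F(g(a))-F(g(x_i))\big)$ from both ends of the chain. By~\eqref{eq:area}, the result is $\sum_{i}\big(\Us(a)-\Us(x_i)\big)\geq(N-M)F(g(a))$, which is the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lb}]
We may assume that $\eta<\xlo$, since otherwise there is nothing to prove. As $\xlo$ is the smallest minimizer, the minimum $\gamma$ of $\Us-\Us(\xlo)$ over $[0,\xlo-\eta]$ is positive. If $\max_i x_i^{(\infty)}<\xlo-\eta$, then Lemma~\ref{lem:lb} with $a=\xlo$ gives $M\gamma\leq(w-1)F(g(\xlo))$. This is impossible when
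\[
N>N_0\triangleq\frac{(w-1)F(g(\xlo))}{\gamma}-(w-1).
\]
\end{IEEEproof}

\section{Conclusions and Future Work}

Both halves of Maxwell saturation come from comparing a Riemann sum for $g^{-1}$ with one for $f$. Summing over positions gives the upper bound, with an error set by a mesh of order $1/w$. Summing over iterations gives the lower bound, with an error set by the $w-1$ extra positions at the boundary.

The argument uses the total order of the real line, through the fact that a running maximum can only increase by taking the current value. Componentwise maxima of vectors lack this property, and we leave open whether an equally direct proof exists for vector or density-valued recursions.

\end{document}
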